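\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tT}{\widetilde{T}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\F}{\mathsf{F}}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\coker}{Coker}
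\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\baselineskip=15pt

\title[Modules with prescribed failure of total reflexivity]{Modules with prescribed failure of total reflexivity\\ and a question of Avramov and Martsinkovsky}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D07, 13D02, 13C60}
\thanks{{\em Key words and phrases.} reflexive module, resolving subcategory, socle, totally acyclic complex, totally reflexive module, transpose}

\begin{abstract}
Let $R$ be a commutative Noetherian ring. A finitely generated $R$-module $M$ is totally reflexive when $\Ext^i_R(M,R)$ and $\Ext^i_R(\Tr M,R)$ vanish for all $i>0$. This paper asks which of these conditions follow from the others. It is proved that none does: every set of them is exactly the set of conditions violated by some module, even over a Cohen--Macaulay domain of dimension two. It is also shown that a commutative Artinian local ring can have a nonreflexive module $M$ with $\Ext^{>0}_R(M\oplus M^*,R)=0$.
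\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian unless the contrary is said. For a ring $R$, we write $\md R$ for the category of finitely generated $R$-modules, $(-)^*$ for $\Hom_R(-,R)$ and $\Tr$ for the Auslander transpose. The theory of Gorenstein dimension of Auslander and Bridger \cite{AB} rests on the totally reflexive modules. These are the modules $M\in\md R$ satisfying three conditions: $\Ext_R^{>0}(M,R)=0$, $\Ext_R^{>0}(M^*,R)=0$, and $M$ is reflexive. The three conditions can be split into one condition for each nonzero integer. Put
$$
\E^i(M)=\begin{cases}\Ext^i_R(M,R)&\text{for }i>0,\\ \Ext^{-i}_R(\Tr M,R)&\text{for }i<0,\end{cases}
\qquad
\F(M)=\{i\in\ZZ\setminus\{0\}\mid\E^i(M)\neq0\}.
$$
We call $\F(M)$ the \emph{failure set} of $M$. The module $M$ is reflexive if and only if $-1,-2\notin\F(M)$, and it is totally reflexive if and only if $\F(M)$ is empty.

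Avramov and Martsinkovsky \cite{AM} raised the problem of whether the conditions defining total reflexivity are independent. Jorgensen and \c{S}ega \cite{JS2} found an Artinian local ring over which the half-lines $\{i\mid i\geq s\}$ and $\{i\mid i\leq-s\}$, where $s\geq1$, are failure sets. Hence neither of the first two conditions can be dropped. Ringel and Zhang \cite{RZ} showed that the third one cannot be dropped over a certain noncommutative algebra, and left the commutative case open. This is the first part of the following question; the second part is the independence problem in its full form.

\begin{ques}\label{q}
\begin{enumerate}[(i)]
\item Let $R$ be a commutative Noetherian ring, and let $M\in\md R$ satisfy $\Ext_R^{>0}(M\oplus M^*,R)=0$. Must $M$ be reflexive?
\item Which subsets of $\ZZ\setminus\{0\}$ are failure sets?
\end{enumerate}
\end{ques}

We answer both parts. Let $k$ be a field having a nonzero element of infinite multiplicative order, for instance $k=\mathbb{Q}$. The answer to (i) is negative (see Theorems \ref{art}, \ref{dom} and \ref{ufd}).

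\begin{thm}\label{A}
There exist a local ring $(R,\fm)$ and a nonreflexive module $M\in\md R$ such that $\Ext_R^{>0}(M\oplus M^*,R)=0$. The ring can be chosen to be of any one of the following kinds.
\begin{enumerate}[(i)]
\item An Artinian $k$-algebra of length $12$ with $\fm^3=0$.
\item The local ring of a point on an integral curve over $k$.
\item A Cohen--Macaulay unique factorization domain with an isolated singularity, of any given dimension $d\geq2$.
\end{enumerate}
\end{thm}

The answer to (ii) is that all subsets occur (see Theorems \ref{fin}, \ref{all} and \ref{dom}).

\begin{thm}\label{B}
Let $I$ be an arbitrary subset of $\ZZ\setminus\{0\}$. Then there exist a ring $R$ essentially of finite type over $k$ and a module $M\in\md R$ with $\F(M)=I$. One can choose $R$ to be either a Cohen--Macaulay ring of dimension one or a Cohen--Macaulay domain of dimension two. If $I$ is finite, then in both cases $R$ can be chosen local.
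\end{thm}
\noindent
Thus each single condition can fail while all the others hold. For example, $I=\{-2\}$ gives a torsionless module as in Theorem \ref{A}. When $I$ is finite, the modules $\E^i(M)$ can even be prescribed up to isomorphism (Theorem \ref{fin}). As a by-product, the locus where a module has finite Gorenstein dimension need not be open over a finitely generated $k$-algebra (Corollary \ref{open}).

Section 3 uses a device of Sadeghi and Takahashi \cite{ST}. They pass to a module $M$ that is locally free on the punctured spectrum, and realize a socle element of $\Ext^1_R(M,R)$ as an extension. The connecting homomorphism cancels one copy of the residue field from $\Ext^1_R(M,R)$, and repeating the step leaves exactly one copy. This device shows that for \emph{resolving subcategories} the conditions are strongly dependent: over a non-Gorenstein local ring, a resolving subcategory satisfying all but finitely many of them satisfies them all (Theorem \ref{res}). The reason is that each step changes the transpose by a copy of the residue field, which creates infinitely many failures. The construction for Theorems \ref{A} and \ref{B} can also be described by socle extensions, in the ring instead of the module. The connecting homomorphisms then cancel copies of the residue field in all degrees at once, for both $M$ and $\Tr M$, and we can control which copies survive.

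Several ingredients come from earlier work. The underlying ring and the shape of our complexes are due to Gasharov and Peeva \cite{GP}. The idea of detecting one differential of such a complex by a small module is due to Jorgensen and \c{S}ega \cite{JS1}. We add to this a module that distinguishes the complex from its dual, a parameter that separates two adjacent failures, and a lifting to domains. For Theorem \ref{A}(iii) we follow Kimura, Lyle, Otake and Takahashi \cite{KLOT}. They used a theorem of Heitmann to obtain a unique factorization domain over which $\Ext_R^{>0}(M,R)=0$ does not imply total reflexivity. For recent results on exact complexes that are not totally acyclic, see \cite{LL,Ly}.

The paper is arranged as follows. Section 2 fixes notation and explains how to read a failure set from a complex. Section 3 treats two settings in which the conditions are dependent. Section 4 contains the main construction. In Section 5 we carry it over to domains, which completes the proofs of Theorems \ref{A} and \ref{B}.

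\section{Notation and preliminary results}

Let $R$ be a ring and $M\in\md R$. If $\partial:P_1\to P_0$ is a projective presentation of $M$, then $\Tr M=\coker(\partial^*)$, and $\Omega M$ is the image of $\partial$. These modules are determined up to projective summands, which do not affect the modules $\E^i$. We write $M\approx N$ when $M$ and $N$ are isomorphic up to projective summands. The following facts are standard; see \cite{AB}.

\begin{prop}\label{basic}
The following hold for $M\in\md R$.
\begin{enumerate}[(i)]
\item There is an exact sequence $0\to\E^{-1}(M)\to M\to M^{**}\to\E^{-2}(M)\to0$, and $\E^{-i-2}(M)\cong\Ext^i_R(M^*,R)$ for $i>0$.
\item One has $\E^i(\Tr M)\cong\E^{-i}(M)$, and each $\E^i$ commutes with flat base change.
\item If $\Ext^1_R(M,R)=0$, then $\Tr M\approx\Omega\Tr\Omega M$.
\item If $M$ has finite Gorenstein dimension and $\Ext_R^{>0}(M,R)=0$, then $M$ is totally reflexive.
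\end{enumerate}
\end{prop}

By (i), a module $M$ with $\F(M)=\{-1,-2\}$ has the properties required in Theorem \ref{A}.

Let $T$ be a complex of finitely generated free $R$-modules, with differentials $\partial_n:T_n\to T_{n-1}$. In the dual complex $T^*$, we place $T_n^*$ in cohomological degree $n$. The complex $T$ is \emph{totally acyclic} if both $T$ and $T^*$ are exact.

\begin{lem}\label{read}
Assume that $\hh_n(T)=0$ for $n\geq1$ and $\hh^n(T^*)=0$ for $n\leq0$. Then the module $M=\coker\partial_1$ satisfies
$$\E^i(M)\cong\hh^i(T^*)\ \text{ for }i>0,\qquad\E^i(M)\cong\hh_{i+1}(T)\ \text{ for }i<0.$$
\end{lem}
\begin{proof}
The complex $\cdots\to T_2\to T_1\to T_0$ is a free resolution of $M$, which gives the first isomorphism. The complex $\cdots\to T_{-1}^*\to T_0^*\to T_1^*$ is a free resolution of $\Tr M$. Dualizing it, we get $\Ext^j_R(\Tr M,R)\cong\hh_{1-j}(T)$ for $j>0$.
\end{proof}

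For $W\in\md R$, the \emph{trivial extension} $R\ltimes W$ is the $R$-algebra $R\oplus W$ in which $W$ is an ideal of square zero.

\begin{lem}\label{triv}
Let $T$ be totally acyclic over $R$, and put $R'=R\ltimes W$ and $T'=T\otimes_RR'$. Then there are isomorphisms of $R'$-modules
$$\hh_n(T')\cong\hh_n(T\otimes_RW),\qquad\hh^n(\Hom_{R'}(T',R'))\cong\hh^n(T^*\otimes_RW).$$
\end{lem}
\begin{proof}
We have $\Hom_{R'}(T',R')\cong T^*\otimes_RR'$. Tensor the exact sequence $0\to W\to R'\to R\to0$ with $T$ and with $T^*$.
\end{proof}

\section{Dependence of the conditions}

This section shows that Theorem \ref{B} has no analogue for resolving subcategories or for graded modules. A full subcategory of $\md R$ is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies. We begin with the device of Sadeghi and Takahashi, in the form in which it appears in the proof of \cite[Theorem 4.8]{ST}.

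\begin{lem}\label{st}
Let $(R,\fm)$ be a local ring, and let $\X$ be a resolving subcategory of $\md R$ with $\Ext^1_R(\X,R)\neq0$. Then there are $M,N\in\X$ and, for suitable choices of the transposes, an exact sequence
$$0\to R/\fm\to\Tr M\to\Tr N\to0.$$
\end{lem}
\begin{proof}
By \cite[Lemma 3.4]{ST}, some $M\in\X$ with $\Ext^1_R(M,R)\neq0$ is locally free on the punctured spectrum. Then $\Ext^1_R(M,R)$ has finite length, so its socle contains a nonzero element $\sigma:0\to R\to N\to M\to0$. The module $N$ lies in $\X$. The horseshoe and snake lemmas give an exact sequence $N^*\to R\to\Tr M\to\Tr N\to0$. The image of the first map is the annihilator of $\sigma$, which is $\fm$.
\end{proof}

\begin{thm}\label{res}
Let $(R,\fm)$ be a non-Gorenstein local ring, $\X$ a resolving subcategory of $\md R$, and $n\geq\max\{\depth R,1\}$ an integer. If $\E^{-n}$ and $\E^{-n-1}$ vanish on $\X$, then so does $\E^i$ for every nonzero $i\geq-n-1$. In particular, the set $\bigcup_{M\in\X}\F(M)$ is either empty or infinite.
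\end{thm}
\begin{proof}
Suppose that $\Ext^1_R(\X,R)\neq0$. Lemma \ref{st} yields an exact sequence
$$\E^{-n}(M)\to\Ext^n_R(R/\fm,R)\to\E^{-n-1}(N)$$
with $M,N\in\X$, so the middle term is zero. This is impossible: over a non-Gorenstein local ring, $\Ext^j_R(R/\fm,R)\neq0$ for all $j\geq\depth R$ by \cite[Theorem 1.1]{FFGR}.

Thus $\Ext^1_R(\X,R)=0$. Taking syzygies, we see that $\E^i$ vanishes on $\X$ for all $i>0$. Proposition \ref{basic}(iii) gives $\E^i(M)\cong\E^{i-1}(\Omega M)$ for $M\in\X$ and $i<0$. Hence the vanishing of $\E^{-n}$ on $\X$ implies that of $\E^{-n+1},\dots,\E^{-1}$. For the last assertion, take $n$ large.
\end{proof}

For graded modules, a formula of Avramov, Buchweitz and Sally makes any one of the conditions redundant.

\begin{prop}\label{graded}
Let $R=\bigoplus_{j\geq0}R_j$ be a graded ring such that $R_0$ is a field, and let $M\in\md R$ be graded. Then $\F(M)$ does not consist of exactly one element.
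\end{prop}
\begin{proof}
Write $H_N(s)$ for the Hilbert series of a graded module $N$, and put $\varepsilon(s)=H_R(s)/H_R(s^{-1})$. If $\Ext_R^{\gg0}(N,R)=0$, then \cite[Theorem 1]{ABS} gives the equality of rational functions
$$\textstyle\sum_{i\geq0}(-1)^iH_{\Ext^i_R(N,R)}(s)=\varepsilon(s)H_N(s^{-1}).$$
Assume that $\F(M)$ is finite. Let $\chi_+$ and $\chi_-$ be the sums of the functions $(-1)^iH_{\E^i(M)}$ over $i>0$ and over $i<0$, respectively. Applying the formula to $M$ and $M^*$, and using Proposition \ref{basic}(i), we obtain
$$H_{M^*}(s)+\chi_+(s)=\varepsilon(s)H_M(s^{-1}),\qquad H_M(s)+\chi_-(s)=\varepsilon(s)H_{M^*}(s^{-1}).$$
Since $\varepsilon(s)\varepsilon(s^{-1})=1$, it follows that $\chi_-(s)=-\varepsilon(s)\chi_+(s^{-1})$. If $\F(M)$ had one element, then exactly one of $\chi_+$ and $\chi_-$ would be zero.
\end{proof}

\section{Socle extensions of rings}\label{main}

In this section we prove Theorem \ref{A}(i) and the one-dimensional case of Theorem \ref{B}. From now on, $k$ is a field, $\gamma\in k^\times$ is an element of infinite order, and $\alpha=\gamma^2$. Put $B=k[a,b]/(a^2,b^2)$, and $B_c=B/(b+ca)$ for $c\in k^\times$. Our base ring, taken from \cite{GP}, is
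$$S=B\ltimes(B_\alpha\oplus B_1)=k[a,b,x,y]/\big(a^2,\,b^2,\,x^2,\,xy,\,y^2,\,x(b+\alpha a),\,y(b+a)\big).$$
It is local of length $8$, and the cube of its maximal ideal is zero. We regard $B$-modules as $S$-modules annihilated by $x$ and $y$.

Let $\Lambda$ be a $k$-algebra and $\lambda\in\Lambda$; they will be specified in each application. Put $S_\Lambda=S\otimes_k\Lambda$. Let $T$ be the sequence of maps given by
$$T_n=S_\Lambda^2,\qquad\partial_n=\begin{pmatrix}a&\alpha^n\lambda x\\ y&b\end{pmatrix}\qquad(n\in\ZZ).$$

\begin{lem}\label{ta}
The sequence $T$ is a totally acyclic complex over $S_\Lambda$. Moreover, $T\otimes_SN$ and $T^*\otimes_SN$ are exact for $N=B$ and for $N=B_c$ with $c\in k^\times$.
\end{lem}
\begin{proof}
The diagonal entries of $\partial_n\partial_{n+1}$ vanish because $a^2=b^2=xy=0$. The other two entries are $\alpha^n\lambda x(\alpha a+b)$ and $y(a+b)$, which also vanish.

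Let $N$ be $B$ or $B_c$. Then $N$ is free over $k[a]/(a^2)$ and over $k[b]/(b^2)$. All the differentials of $T\otimes_SN$ and $T^*\otimes_SN$ are given by the diagonal matrix with entries $a,b$, so these complexes are exact. The exact sequence $0\to B_\alpha\oplus B_1\to S\to B\to0$ now shows that $T$ and $T^*$ are exact.
\end{proof}

By Lemma \ref{triv}, after base change to $S\ltimes k^2$ the complex $T$ and its dual have homology $\Lambda^4$ in every degree. We cancel almost all of it by adjoining two socle elements $f_1,f_2$ to this ring. The resulting ring is $S\ltimes W$, where $W$ is one of the following modules.

\begin{dfn}
For $\beta\in k^\times$, let $W^-_\beta$ and $W^+_\beta$ be the $S$-modules with $k$-basis $e_1,e_2,f_1,f_2$ and the following action. In both modules,
$$ae_1=f_1,\qquad ae_2=f_2,\qquad be_1=f_2,\qquad be_2=f_1.$$
Furthermore,
$$xe_2=\beta f_1,\quad ye_1=f_1\quad\text{in }W^-_\beta,\qquad\qquad xe_1=\beta f_1,\quad ye_2=f_1\quad\text{in }W^+_\beta.$$
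All other products of $a,b,x,y$ with basis elements are zero. These rules do define $S$-modules, since every product of two variables acts as zero.
\end{dfn}

The next proposition is the main computation of the paper. It shows that $W^-_\beta$ affects only $T$, while $W^+_\beta$ affects only $T^*$.

\begin{prop}\label{key}
Let $L\in\md\Lambda$ and $\beta\in k^\times$, and put $q_n=1-\beta\alpha^n\lambda$.
\begin{enumerate}[(i)]
\item If $N=W^-_\beta\otimes_kL$, then $T^*\otimes_{S_\Lambda}N$ is exact, and
$$\hh_n(T\otimes_{S_\Lambda}N)\cong(0:_Lq_n)\oplus L/q_{n+1}L.$$
\item If $N=W^+_\beta\otimes_kL$, then $T\otimes_{S_\Lambda}N$ is exact, and
$$\hh^n(T^*\otimes_{S_\Lambda}N)\cong(0:_Lq_{n+1})\oplus L/q_nL.$$
\end{enumerate}
These are isomorphisms of $\Lambda$-modules. In each case the second summand is annihilated by $a,b,x,y$.
\end{prop}
\begin{proof}
The elements $f_1,f_2$ span a submodule of $W^\pm_\beta$. This gives an exact sequence $0\to L^2\to N\to L^2\to0$, which splits over $\Lambda$ and whose end terms are annihilated by $a,b,x,y$. After tensoring with $T$ or $T^*$, the two end complexes have zero differentials. Hence the homology in question is the direct sum of the kernel of one connecting homomorphism $L^4\to L^4$ and the cokernel of the adjacent one. The cokernel comes from the submodule $L^2$, so it is annihilated by $a,b,x,y$.

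View $a,b,x,y$ as maps $ke_1\oplus ke_2\to kf_1\oplus kf_2$. The matrix of $a$ is the identity, and that of $b$ is $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $X$ and $Y$ be the matrices of $x$ and $y$. The connecting homomorphisms induced by $\partial_n:T_n\to T_{n-1}$ and $\partial_n^*:T_{n-1}^*\to T_n^*$ have the block matrices
$$\begin{pmatrix}1&\alpha^n\lambda X\\ Y&J\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&Y\\ \alpha^n\lambda X&J\end{pmatrix}.$$
Row and column operations turn these into the direct sum of an identity matrix with $J-\alpha^n\lambda YX$ and with $J-\alpha^n\lambda XY$, respectively.

In case (i) we have $X=\left(\begin{smallmatrix}0&\beta\\0&0\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Thus $YX=X$ and $XY=0$, so
$$J-\alpha^n\lambda YX=\begin{pmatrix}0&q_n\\1&0\end{pmatrix},\qquad J-\alpha^n\lambda XY=J.$$
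The first map has kernel $(0:_Lq_n)$ and cokernel $L/q_nL$, which contribute to $\hh_n$ and $\hh_{n-1}$, respectively. The second map is bijective. This proves (i).

In case (ii) we have $X=\left(\begin{smallmatrix}\beta&0\\0&0\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so the two displayed matrices are interchanged. The kernel and the cokernel now contribute to $\hh^{n-1}$ and $\hh^n$, respectively.
\end{proof}

\begin{thm}\label{art}
Let $R=S\ltimes W^-_1$, and let $M$ be the cokernel of $\left(\begin{smallmatrix}a&\alpha x\\ y&b\end{smallmatrix}\right):R^2\to R^2$. Then $(R,\fm)$ is local of length $12$ with $\fm^3=0$. One has $\Ext_R^{>0}(M\oplus M^*,R)=0$, and the natural map $M\to M^{**}$ fits into an exact sequence
$$0\to k\to M\to M^{**}\to k\to0.$$
\end{thm}
\begin{proof}
The assertions on $R$ hold because $W_1^-$ has length $4$ and is annihilated by $(a,b,x,y)^2$. Take $\Lambda=L=k$ and $\lambda=\beta=1$. Then $q_n=1-\alpha^n$ is zero only for $n=0$. By Lemma \ref{triv} and Proposition \ref{key}(i), the complex $T\otimes_SR$ has an exact dual, and its homology is $k$ in degrees $0$ and $-1$ and zero elsewhere. Lemma \ref{read} gives $\E^{-1}(M)\cong\E^{-2}(M)\cong k$, and $\E^i(M)=0$ for all other $i$. Now apply Proposition \ref{basic}(i).
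\end{proof}

Over a field, a square matrix has a kernel whenever it has a cokernel, so the failures above come in pairs. Letting $\lambda$ vary removes the kernel.

\begin{thm}\label{fin}
Let $A$ be a $k$-algebra, and let $(L_i)_{i\neq0}$ be modules in $\md A$, almost all zero. Then there are a ring $R$ essentially of finite type over $A$, a surjective homomorphism $R\to A$, and an $R$-module $M$ with two generators such that
$$\E^i(M)\cong L_i\quad\text{for all }i\neq0.$$
If $A$ is local, then so is $R$. If $A=k$, then $R$ is Cohen--Macaulay of dimension one.
\end{thm}
\begin{proof}
Let $\Lambda$ be the localization of $A[z]$ at $1+zA[z]$, and put $\lambda=1+z$. For $c\in k$, the element $1-c\lambda$ is a unit if $c\neq1$, and it equals $-z$ if $c=1$. Moreover, $z$ is a nonzerodivisor on $L_i\otimes_A\Lambda$, with cokernel $L_i$. Put
$$N_i=\begin{cases}W^+_{\alpha^{-i}}\otimes_k(L_i\otimes_A\Lambda)&\text{for }i>0,\\ W^-_{\alpha^{-i-2}}\otimes_k(L_i\otimes_A\Lambda)&\text{for }i<0.\end{cases}$$
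By Proposition \ref{key}, we have $\hh^i(T^*\otimes_{S_\Lambda}N_i)\cong L_i$ for $i>0$ and $\hh_{i+1}(T\otimes_{S_\Lambda}N_i)\cong L_i$ for $i<0$. All other homology modules of $T\otimes_{S_\Lambda}N_i$ and $T^*\otimes_{S_\Lambda}N_i$ vanish.

Let $N=\bigoplus_iN_i$ and $R=S_\Lambda\ltimes N$. The ideal of $R$ generated by $N$ and $a,b,x,y,z$ has residue ring $A$, and it annihilates these homology modules. Lemmas \ref{triv} and \ref{read} show that $M=\coker(\partial_1\otimes R)$ is as required.

The ring $R$ is module-finite over $\Lambda$, and the kernel of $R\to\Lambda$ is nilpotent. If $A$ is local, then so is $\Lambda$, and hence so is $R$. If $A=k$, then $\Lambda$ is a discrete valuation ring and $R$ is free over it.
\end{proof}

Infinite failure sets are obtained by localizing a complex that has homology in every degree. In the rest of this section, $\lambda$ is an indeterminate.

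\begin{lem}\label{loc}
Let $A$ be a $k$-algebra, and let $P$ be a complex of finitely generated free $A[\lambda]$-modules. Assume that each of the modules $\hh_n(P)$ and $\hh^n(P^*)$, $n\in\ZZ$, is nonzero and is annihilated by a polynomial $1-c\lambda$, where the elements $c\in k^\times$ are all distinct. Put $M=\coker(P_1\to P_0)$. Then for each $I\subseteq\ZZ\setminus\{0\}$ there is a one-dimensional localization $\Lambda$ of $k[\lambda]$ such that the $(A\otimes_k\Lambda)$-module $M\otimes_{k[\lambda]}\Lambda$ has failure set $I$.
\end{lem}
\begin{proof}
Select the modules $\hh^i(P^*)$ for the positive $i\in I$, and the modules $\hh_{i+1}(P)$ for the negative $i\in I$. Let $\Lambda$ be obtained from $k[\lambda]$ by inverting the polynomials attached to all the other homology modules. The prime ideal $(\lambda)$ survives, so $\dim\Lambda=1$. Localization kills the modules that were not selected. It leaves the selected ones unchanged, because the inverted polynomials act on them as nonzero scalars. Now apply Lemma \ref{read}.
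\end{proof}

\begin{thm}\label{all}
Let $A=S\ltimes(W^+_1\oplus W^-_\gamma)$, and let $M$ be the cokernel of $\left(\begin{smallmatrix}a&\alpha\lambda x\\ y&b\end{smallmatrix}\right)$ over $A[\lambda]$. Then every subset of $\ZZ\setminus\{0\}$ is the failure set of the localization of $M$ over some localization of $A[\lambda]$, which is Cohen--Macaulay of dimension one.
\end{thm}
\begin{proof}
Form $T$ over $S[\lambda]$, and put $P=T\otimes_SA$. Since $\alpha=\gamma^2$, Lemma \ref{triv} and Proposition \ref{key} give
\begin{equation}\label{hom}
\hh^n(P^*)\cong k[\lambda]/(1-\gamma^{2n}\lambda),\qquad\hh_n(P)\cong k[\lambda]/(1-\gamma^{2n+3}\lambda).
\end{equation}
The powers of $\gamma$ that occur are all distinct, so Lemma \ref{loc} applies. The ring $A\otimes_k\Lambda$ is free of finite rank over the principal ideal domain $\Lambda$. Hence it is Cohen--Macaulay of dimension one.
\end{proof}

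\begin{cor}\label{open}
Let $A$ and $M$ be as in Theorem \ref{all}. Then the set of primes $\fp$ such that $M_\fp$ is totally reflexive is not open in $\Spec A[\lambda]$. Neither is the set of primes $\fp$ such that $M_\fp$ has finite Gorenstein dimension.
\end{cor}
\begin{proof}
The space $\Spec A[\lambda]$ is homeomorphic to $\Spec k[\lambda]$, so its nonempty open subsets are cofinite. By \eqref{hom}, both sets contain the generic point. For $i<0$, let $\fp_i$ be the prime containing $1-\gamma^{2i+5}\lambda$. Then $\F(M_{\fp_i})=\{i\}$ by \eqref{hom} and Lemma \ref{read}. Proposition \ref{basic}(iv) shows that none of the infinitely many primes $\fp_i$ lies in either set.
\end{proof}

\begin{rmk}
Dimension one cannot be lowered to zero in Theorem \ref{B}. Indeed, an Artinian ring containing a field is a finite product of finite-dimensional algebras over fields. Such an algebra and a finitely generated module over it are defined over a finitely generated subfield. By Proposition \ref{basic}(ii), only countably many failure sets arise in this way. We do not know which finite sets occur over Artinian rings, or which infinite sets occur over local rings.
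\end{rmk}

\section{Passage to domains}

In this section we prove the remaining parts of Theorems \ref{A} and \ref{B}. We keep the notation of Section \ref{main}; thus $T$ is the complex over $S_\Lambda$ attached to a $k$-algebra $\Lambda$ and an element $\lambda\in\Lambda$. The first step is to lift $T\oplus T$ to a domain.

\begin{lem}\label{lift}
There exist a domain $D$, free of finite rank over $k[t]$, and a surjective $k$-algebra homomorphism $\varphi:D\to S$ with $\varphi(t)=0$ that have the following properties.
\begin{enumerate}[(i)]
\item The ring $D/tD$ is local, and $D$ has rank $60$ over $k[t]$.
\item For all $\Lambda$ and $\lambda$, there is a totally acyclic complex $\tT$ over $D\otimes_k\Lambda$ with $\tT\otimes_DS\cong T\oplus T$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the ring
$$C=k[t,a,b,u,v]/(a^2-t^3,\ b^2+tb-t^3,\ u^3-t,\ v^5-t).$$
It is free of rank $60$ over $k[t]$, and $C/tC$ is local. Over $k(t)$, the elements $a'=a/t$ and $b'=b/t$ satisfy $b'^2+b'=t=a'^2$. Since $b'(b'+1)$ is not a square in $k(b')$, the first two relations define a field extension of $k(t)$ of degree $4$. Thus $C\otimes_{k[t]}k(t)$ is a tensor product of field extensions of the pairwise coprime degrees $4,3,5$. It is therefore a field, and $C$ is a domain.

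Put $\overline C=C/(t,u^2,uv,v^2)=B\oplus Bu\oplus Bv$. For $c\in k^\times$, the annihilator of $b-ca$ in $B$ is $(b+ca)$. Hence the assignments
$$x\mapsto(b-\alpha a)u,\qquad y\mapsto(a-b)v$$
identify $S$ with a $B$-subalgebra of $\overline C$, and $\overline C/S\cong B_{-\alpha}\oplus B_{-1}$ as $S$-modules. Let $D$ be the preimage of $S$ in $C$, and let $\varphi:D\to S$ be the induced map. We have an exact sequence of $D$-modules
\begin{equation}\label{DC}
0\to D\to C\to B_{-\alpha}\oplus B_{-1}\to0.
\end{equation}
As $k[t]+tC\subseteq D\subseteq C$, the ring $D$ is a domain, free of rank $60$ over $k[t]$. Since $C$ is integral over $D$, only one prime of $D$ contains $t$. This proves (i).

The first two relations of $C$ are the determinants of the matrices
$$U=\begin{pmatrix}a&t\\ t^2&a\end{pmatrix},\qquad V=\begin{pmatrix}b+t&t\\ t^2&b\end{pmatrix}.$$
Let $U_n$ be $U$ for even $n$ and the adjugate of $U$ for odd $n$, and define $V_n$ in the same way. These are matrix factorizations, so $(U_n)$ and $(V_n)$ are totally acyclic complexes over $k[t,a]/(\det U)$ and $k[t,b]/(\det V)$, respectively; see \cite{E}. The ring $C\otimes_k\Lambda$ is free over both of these rings. Hence the matrices $\delta_n=\left(\begin{smallmatrix}U_n&0\\0&V_n\end{smallmatrix}\right)$ form a totally acyclic complex over $C\otimes_k\Lambda$.

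In the following $4\times4$ matrices, each entry stands for a scalar $2\times2$ block. Put
$$g_n=\begin{pmatrix}1&\alpha^{n+1}\lambda u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ v&1\end{pmatrix},\qquad\widetilde\partial_n=g_{n-1}\delta_ng_n^{-1}.$$
The image of $\widetilde\partial_n$ over $\overline C\otimes_k\Lambda$ is
$$\begin{pmatrix}1&\alpha^n\lambda u\\ v&1\end{pmatrix}\begin{pmatrix}a&0\\0&b\end{pmatrix}\begin{pmatrix}1&-\alpha^{n+1}\lambda u\\-v&1\end{pmatrix}=\begin{pmatrix}a&\alpha^n\lambda(b-\alpha a)u\\(a-b)v&b\end{pmatrix}=\begin{pmatrix}a&\alpha^n\lambda x\\ y&b\end{pmatrix}.$$
Therefore the entries of $\widetilde\partial_n$ lie in $D\otimes_k\Lambda$. These matrices define a complex $\tT$ over $D\otimes_k\Lambda$ with $\tT\otimes_DS\cong T\oplus T$.

The matrices $g_n$ identify $\tT\otimes_DC$ with the complex $(\delta_n)$. So $\tT$ and its dual become exact after tensoring with the middle term of \eqref{DC}. By Lemma \ref{ta}, they also become exact after tensoring with the last term. Hence $\tT$ is totally acyclic.
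\end{proof}

Trivial extensions are not reduced. The following construction replaces them, at the cost of a shift by one degree.

\begin{prop}\label{sub}
For each $W\in\md S$ there is a domain $A$, free of finite rank over $k[t]$, with $A/tA$ local and with the following property. For all $\Lambda$ and $\lambda$, there is a complex $P$ of finitely generated free $(A\otimes_k\Lambda)$-modules such that
$$\hh_n(P)\cong\hh_{n+1}(T\otimes_SW)^{\oplus2},\qquad\hh^n(P^*)\cong\hh^{n-1}(T^*\otimes_SW)^{\oplus2}$$
as $\Lambda[t]$-modules, where $t$ acts as zero on the right-hand sides.
\end{prop}
\begin{proof}
Take $D$, $\varphi$ and $\tT$ from Lemma \ref{lift}. Choose an exact sequence $0\to N\to S^r\to W\to0$ and distinct prime numbers $\ell_1,\dots,\ell_r>5$. Put
$$D'=D[w_1,\dots,w_r]/(w_1^{\ell_1}-t,\dots,w_r^{\ell_r}-t).$$
This ring is free over $D$, and $D'/tD'$ is local. It is a domain, because the degrees $60,\ell_1,\dots,\ell_r$ are pairwise coprime.

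The quotient of $D'$ by the ideal generated by $\ker\varphi$ and all the products $w_iw_j$ is $S\ltimes S^r$. Let $A$ be the preimage in $D'$ of the subring $S\ltimes N$. Then $D\subseteq A\subseteq D'$. As in the proof of Lemma \ref{lift}, it follows that $A$ is a domain, that it is free of finite rank over $k[t]$, and that $A/tA$ is local. There is an exact sequence of $D$-modules
$$0\to A\to D'\to W\to0.$$
Put $P=\tT\otimes_DA$. The complexes $\tT\otimes_DD'$ and $\tT^*\otimes_DD'$ are exact. The connecting homomorphisms therefore give
$$\hh_{n+1}(\tT\otimes_DW)\cong\hh_n(P),\qquad\hh^{n-1}(\tT^*\otimes_DW)\cong\hh^n(P^*).$$
It remains to use the isomorphism $\tT\otimes_DS\cong T\oplus T$.
\end{proof}

\begin{thm}\label{dom}
\begin{enumerate}[(i)]
\item The set $\{-1,-2\}$ is a failure set over the local ring of a point on an integral curve over $k$.
\item Every finite subset of $\ZZ\setminus\{0\}$ is a failure set over a two-dimensional Cohen--Macaulay local domain essentially of finite type over $k$.
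\item Every subset of $\ZZ\setminus\{0\}$ is a failure set over a two-dimensional Cohen--Macaulay domain essentially of finite type over $k$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case we apply Proposition \ref{sub} and consider the cokernel of $P_1\to P_0$.

(i) Take $W=W^-_{\alpha^{-1}}$, $\Lambda=k$ and $\lambda=1$. By Proposition \ref{key}(i), the complex $T^*\otimes_SW$ is exact, and $\hh_n(T\otimes_SW)\neq0$ precisely for $n=1,0$. Thus $P^*$ is exact, and $\hh_n(P)\neq0$ precisely for $n=0,-1$. These two modules are annihilated by $t$. Localize at the unique prime of $A$ containing $t$, and use Lemma \ref{read}.

(ii) Let $I$ be the given set, and let $\Lambda$ be the localization of the polynomial ring $k[\lambda]$ at the prime $(\lambda-1)$. Take
$$W=\bigoplus_{i\in I,\ i>0}W^+_{\alpha^{1-i}}\ \oplus\bigoplus_{i\in I,\ i<0}W^-_{\alpha^{-i-3}}.$$
By Propositions \ref{key} and \ref{sub}, the nonzero homology modules of $P$ and $P^*$ are exactly the $\hh^i(P^*)$ with $0<i\in I$ and the $\hh_{i+1}(P)$ with $0>i\in I$. They are annihilated by $t$ and $\lambda-1$.

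The ring $A\otimes_k\Lambda$ is a localization of $A[\lambda]$, so it is a domain. It is free of finite rank over $\Lambda[t]$, so it is Cohen--Macaulay. Exactly one of its primes contains $t$ and $\lambda-1$, and this prime has height two. Localize there, and use Lemma \ref{read}.

(iii) Take $W=W^+_1\oplus W^-_\gamma$ and $\Lambda=k[\lambda]$. Propositions \ref{key} and \ref{sub} give
$$\hh^n(P^*)\cong\big(k[\lambda]/(1-\gamma^{2n-2}\lambda)\big)^{\oplus2},\qquad\hh_n(P)\cong\big(k[\lambda]/(1-\gamma^{2n+5}\lambda)\big)^{\oplus2}.$$
Hence Lemma \ref{loc} applies. As in (ii), the ring it produces is a Cohen--Macaulay domain of dimension two.
\end{proof}

\begin{rmk}
In case (i), the complex $P^*$ is an exact complex of finitely generated free modules over a domain, and its dual is not exact. This is incompatible with the main theorem stated in \cite{Y}, according to which no such complex exists over a generically Gorenstein ring. The example in \cite{KLOT} already conflicts with that statement. The present example is explicit and is of finite type over a field.
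\end{rmk}

It remains to treat unique factorization domains. We use Heitmann's theorem \cite{H}: a complete local ring of depth at least two that contains a field is the completion of a local unique factorization domain with an isolated singularity. To descend a module from the completion, we first make it locally free on the punctured spectrum. The pushout used for this purpose in \cite[Lemma 3.4]{ST} corresponds, on complexes, to the mapping cone of multiplication by a ring element. We apply it to a whole system of parameters.

\begin{thm}\label{ufd}
For each $d\geq2$, the set $\{-1,-2\}$ is a failure set over a $d$-dimensional Cohen--Macaulay local unique factorization domain with an isolated singularity.
\end{thm}
\begin{proof}
Take $\Lambda=k$ and $\lambda=1$, and put $A=S\ltimes W^+_{\alpha^{-2}}$ and $P=T\otimes_SA$. By Lemma \ref{triv} and Proposition \ref{key}(ii), the complex $P$ is exact, and $\hh^n(P^*)\neq0$ precisely for $n=1,2$. Let $N=\coker(P_1\to P_0)$.

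Put $Q=A[[z_1,\dots,z_d]]$. Let $K$ be the Koszul complex on $z_1,\dots,z_d$ over $Q$, and set $P'=P\otimes_AK$. The complex $K$ has homology $A$ in degree $0$ only, and $\Hom_Q(K,Q)$ has cohomology $A$ in degree $d$ only. Tensoring with a complex of free $A$-modules preserves quasi-isomorphisms between bounded complexes. Hence $P'$ is exact, and
$$\hh^n(\Hom_Q(P',Q))\cong\hh^{n-d}(P^*).$$
Lemma \ref{read}, applied to a shift of $P'$, shows that the $Q$-module $N'=\coker(P'_{d+1}\to P'_d)$ has failure set $\{1,2\}$. The complex $P_{\geq0}\otimes_AK$ is a free resolution of $N$ over $Q$, and it agrees with $P'$ in degrees at least $d$. Therefore $N'\approx\Omega^d_QN$.

The ring $Q$ is Cohen--Macaulay of dimension $d$. By Heitmann's theorem, it is the completion of a local unique factorization domain $R$ with an isolated singularity, and $R$ is again Cohen--Macaulay of dimension $d$. Since $N$ has finite length, it belongs to $\md R$ and satisfies $N\otimes_RQ\cong N$. Thus $(\Omega^d_RN)\otimes_RQ\approx N'$. By Proposition \ref{basic}(ii) and faithful flatness, the $R$-module $\Tr\Omega^d_RN$ has failure set $\{-1,-2\}$.
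\end{proof}

\end{document}
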